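\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{center}
{\large\bf Elementary proofs of stability in the game of\\ Rock-Scissors-Paper-Lizard-Spock}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Lotka-Volterra model of Rock-Scissors-Paper-Lizard-Spock has a heteroclinic network containing four types of elementary cycles. Castro, Ferreira, Garrido-da-Silva and Labouriau gave conditions under which the network is asymptotically stable, and showed that the three cycles of odd length then attract in disjoint parameter regions and that all four cycles can be completely unstable. We give a short self-contained proof. One cubic polynomial settles the stability of the network, and the cycles are handled by comparing the times spent near successive equilibria. We also find that, outside a set of parameters of codimension two, the cycle with four nodes is completely unstable throughout this range.
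\end{abstract}

\section{Introduction}

In Rock-Scissors-Paper-Lizard-Spock (RSPLS) each of five actions beats two others and loses to the remaining two. When the actions are read as competing species, the game becomes a Lotka-Volterra system with a heteroclinic network joining the five single-species equilibria. At each of these, two absent species grow, at rates $e_A$ and $e_B$, and two decay, at rates $c_A$ and $c_B$. We assume throughout that
\begin{equation}\label{eq:H}
0<e_B<e_A<\min\{c_A,c_B\}.
\end{equation}

Afraimovich {\em et al.} \cite{AMY} proved asymptotic stability for a class of such networks, using the geometry of nullclines and local estimates at the saddles. Other sufficient conditions are due to Podvigina {\em et al.} \cite{PCL}. Postlethwaite and Rucklidge \cite{PR} used transition matrices to locate the parameters for which various periodic itineraries attract. Castro {\em et al.} \cite{CFGL} adapted the proof in \cite{AMY} to cover \eqref{eq:H} with $e_A\le1$, and classified four elementary cycles: Rock-to-Paper, Star, RSP and Four-node. Their classification passes through products of up to five transition matrices, the formulas for stability indices in \cite{GC}, and Lohse's criterion \cite{Lo} for essential asymptotic stability.

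We prove directly the following, which contains the main results of \cite{CFGL} (Propositions 4.2, 5.8 and 5.11 there):
\begin{itemize}
\item the network is asymptotically stable (Proposition~\ref{prop:net});
\item explicit inequalities decide whether each of the three cycles of odd length attracts a set of positive measure (Propositions~\ref{prop:A}, \ref{prop:B} and \ref{prop:RSP});
\item if one of them satisfies its inequalities then the other cycles are completely unstable, and all four are completely unstable on an open set of parameters (Theorem~\ref{thm:main}).
\end{itemize}
The restriction $e_A\le1$ is not needed. For the Four-node cycle we obtain more than \cite{CFGL}, where a region of stability was left as a possibility: Proposition~\ref{prop:four} shows that there is no such region under \eqref{eq:H}. We bypass the stability indices and do not recompute their values.

For the network, the point is that the sum of the products of three consecutive species satisfies a differential inequality. The compactness argument that follows is the usual one for average Lyapunov functions, see Hutson \cite{Hu} and Hofbauer \cite{Ho}. For the cycles we use the familiar fact that the flow is almost piecewise linear in logarithmic coordinates, see Gaunersdorfer \cite{Ga} and Alishah {\em et al.} \cite{ADP}. Our linear maps are the transition matrices of Field and Swift \cite{FS}, and the role of their dominant eigenvalue was established by Podvigina \cite{Po}. All that we need of these ideas is proved below, for the flow itself and with error bounds.

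Section~\ref{sec:back} fixes the terminology and Section~\ref{sec:network} describes the network. Its stability is proved in Section~\ref{sec:stab}. The cycles are treated in Section~\ref{sec:cycles}, which is independent of Section~\ref{sec:stab}.

\section{Background and notation}\label{sec:back}

The state space is either the orthant $\R^5_+$ or the simplex $\Delta=\{p\in\R^5_+:\sum p_i=1\}$. Neighbourhoods and Lebesgue measure, $\vol$, are taken in the state space. For a compact invariant set $X$, let $B_\epsilon(X)$ be its $\epsilon$-neighbourhood, and let $\B_\delta(X)$ be the set of points whose forward trajectory stays in $B_\delta(X)$ and converges to $X$. Following \cite{Me,Po,CFGL}, the set $X$ is
\begin{itemize}
\item {\em asymptotically stable} if every $\B_\delta(X)$ is a neighbourhood of $X$;
\item {\em essentially asymptotically stable} (e.a.s.) if
\[
\lim_{\delta\to0}\lim_{\epsilon\to0}\frac{\vol(B_\epsilon(X)\cap\B_\delta(X))}{\vol B_\epsilon(X)}=1;
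\]
\item {\em fragmentarily asymptotically stable} (f.a.s.) if $\vol\B_\delta(X)>0$ for every $\delta>0$, and {\em completely unstable} (c.u.) otherwise.
\end{itemize}

We write $\approx$ for equality up to an error bounded in terms of the parameters alone. Two positive sequences are {\em comparable} if their ratio is bounded away from $0$ and $\infty$. We use freely three facts about recurrences. Let $\lambda>1$ and $x_n\to+\infty$. If $x_{n+1}\ge\lambda x_n-C$, then $\liminf\lambda^{-n}x_n>0$. If $x_{n+1}\le\lambda x_n+C$, then $x_n=O(\lambda^n)$. Finally, if $|\mu|>1$, $\zeta_{n+1}=\mu\zeta_n+\epsilon_n$ and $\zeta_n=o(|\mu|^n)$, then
\begin{equation}\label{eq:back}
\zeta_n=-\sum_{k\ge0}\mu^{-k-1}\epsilon_{n+k}.
\end{equation}

\section{The RSPLS network}\label{sec:network}

The system studied in \cite{PR,CFGL} is
\begin{equation}\label{eq:LV}
\dot x_i=x_i\Big(1-\sum_jx_j+(Ax)_i\Big),\qquad
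A=\begin{bmatrix}
0&-c_A&e_B&-c_B&e_A\\
e_A&0&-c_A&e_B&-c_B\\
-c_B&e_A&0&-c_A&e_B\\
e_B&-c_B&e_A&0&-c_A\\
-c_A&e_B&-c_B&e_A&0
\end{bmatrix}.
\end{equation}
Species are indexed mod $5$, and $A_j$ is the $j$th column of $A$. The unit vectors $\xi_j$ are equilibria, called nodes, and the network $\Net$ is the union of their unstable manifolds in $\R^5_+$. By \eqref{eq:H} we have $A_{ij}+A_{ji}\le0$, so $p\cdot Ap\le0$ on $\Delta$.

Put $r=\sum x_i$ and $p=x/r$, and let a prime denote differentiation in the time $s$ given by $ds=r\,dt$. Then \eqref{eq:LV} becomes
\begin{equation}\label{eq:rep}
p_i'=p_i\big((Ap)_i-p\cdot Ap\big),
\end{equation}
together with $r'=1-q(p)r$, where $q(p)=1-p\cdot Ap\ge1$. The next lemma is an explicit instance of Field's Invariant Sphere Theorem \cite{Fi}.

\begin{lemma}\label{lem:graph}
There is a continuous $h:\Delta\to(0,1]$ whose graph $r=h(p)$ is invariant and contains $\Net$. A compact invariant set of \eqref{eq:rep} is asymptotically stable, f.a.s.\ or c.u.\ exactly when its lift to the graph has the same property for \eqref{eq:LV}.
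\end{lemma}

\begin{proof}
For the solution $p(s)$ through $p$, set
\[
h(p)=\int_{-\infty}^0\exp\Big(-\int_\sigma^0q(p(s))\,ds\Big)\,d\sigma .
\]
Then $(r-h(p))'=-q(p)(r-h(p))$. So $|r-h(p)|$ decreases exponentially to zero, and it vanishes on trajectories that are bounded as $s\to-\infty$. Along forward trajectories $r$ stays between positive constants, so the change of time is harmless. The claims follow from the uniform continuity of $h$ and Fubini's theorem.
\end{proof}

We identify invariant subsets of $\Delta$ with their lifts. Define
\[
V(p)=\sum_jm_j,\qquad m_j=p_{j-1}p_jp_{j+1}.
\]
The zero set of $V$ in $\Delta$ is the union of the five triangles with vertices $\xi_j,\xi_{j+1},\xi_{j+3}$. This is the M\"obius strip of \cite{AMY}.

\begin{lemma}\label{lem:net}
We have $\Net=\{V=0\}$, and every trajectory in $\Net$ converges to a node.
\end{lemma}

\begin{proof}
Species $j+2$ and $j+4$ decay near $\xi_j$, so the unstable manifold of $\xi_j$ lies in the $j$th triangle. By symmetry it remains to consider the triangle $p_3=p_5=0$, where
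\begin{align*}
(Ap)_2-(Ap)_1&=e_Ap_1+c_Ap_2+(e_B+c_B)p_4,\\
(Ap)_2-(Ap)_4&=(e_A-e_B)p_1+c_Bp_2+e_Bp_4,\\
(Ap)_4-(Ap)_1&=e_Bp_1+(c_A-c_B)p_2+c_Bp_4.
\end{align*}
These are the growth rates of $p_2/p_1$, $p_2/p_4$ and $p_4/p_1$. The first two have a positive lower bound, and so has the third when $p_2$ is small. Hence every trajectory in the triangle tends to a node in both directions of time.
\end{proof}

In particular, the edge of $\Delta$ between $\xi_i$ and $\xi_j$ is a connection from $\xi_i$ to $\xi_j$ when $A_{ji}>0$. Up to cyclic symmetry, the {\em elementary cycles} (the sub-cycles of \cite{CFGL}) are the following unions of edges:
\begin{align*}
\Sigma_{\text{R-to-P}}&:\ 1\to2\to3\to4\to5\to1, &
\Sigma_{\text{RSP}}&:\ 1\to2\to3\to1,\\
\Sigma_{\text{Star}}&:\ 1\to4\to2\to5\to3\to1, &
\Sigma_{\text{4-node}}&:\ 1\to2\to5\to3\to1.
\end{align*}

\section{Stability of the network}\label{sec:stab}

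Let $\kappa=\min\{c_A,c_B\}-e_A>0$ and $f(p)=-\kappa-3\,p\cdot Ap$.

\begin{lemma}\label{lem:V}
On $\Delta$ we have $V'\le f(p)V$.
\end{lemma}

\begin{proof}
Adding three consecutive rows of $A$ gives
\begin{align*}
m_j'=m_j\big[&(e_A+e_B-c_B)p_{j-2}+(e_A-c_B)p_{j-1}+(e_A-c_A)p_j\\
&+(e_B-c_A)p_{j+1}+(e_B-c_A-c_B)p_{j+2}-3\,p\cdot Ap\big].
\end{align*}
Now $\sum_jm_jp_{j-2}=\sum_jm_jp_{j+2}$, both being the sum of all products of four species. After summing over $j$ we may therefore move $e_B$ from the first coefficient to the fifth. All five coefficients are then at most $-\kappa$.
\end{proof}

\begin{proposition}\label{prop:net}
If \eqref{eq:H} holds, then $\Net$ is asymptotically stable.
\end{proposition}

\begin{proof}
At the nodes $f=-\kappa$. By Lemma~\ref{lem:net}, each point of $\Net$ therefore has a time $S\ge1$ with $\int_0^Sf(p(s))\,ds<-1$, and the same $S$ works for nearby points. By compactness and Lemma~\ref{lem:V}, there are $v_0>0$ and $S_0$ such that, whenever $V(p)<v_0$, we have $V(p(S))\le V(p)/2$ for some $S\in[1,S_0]$. Repeating this, $V(p(s))$ tends to $0$ and never exceeds $\exp(S_0\max|f|)V(p)$. Since $\Net=\{V=0\}$ and $\Delta$ is compact, the result follows.
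\end{proof}

\section{Stability of the four elementary cycles}\label{sec:cycles}

\subsection{Preliminary results}

The boundary of $\Delta$ has measure zero, so we consider only interior trajectories. The {\em depth} of species $l$ is
\[
w_l=\log\big(\max_kp_k/p_l\big)\ge0 .
\]
A species of depth zero {\em leads}, and a maximal time interval during which it leads is a {\em reign}. Let $U$ be the set of interior points with at most two coordinates greater than $\eta$, where $\eta>0$ is a small constant.

\begin{lemma}\label{lem:reign}
\begin{enumerate}
\item[(a)] If $i$ and $j$ both lead at a point of $U$, then $(p_j/p_i)'$ has the sign of $A_{ji}$.
\item[(b)] If a trajectory stays in $U$ and $j$ leads during $[s_0,s]$, then $w(s)\approx w(s_0)-(s-s_0)A_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l\ne j$,
\[
\big(\log(p_l/p_j)\big)'=A_{lj}p_j-A_{jl}p_l+O(1-p_j-p_l).
\]
The numbers $A_{lj}$ and $-A_{jl}$ have the same sign and modulus at least $e_B$. This proves (a). For (b), let $F=\sum_{l\ne j}\operatorname{sgn}(A_{lj})\,p_l/p_j$, so that $|F|\le4$. As $p_j\ge1/5$, the same formula gives
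\[
F'\ge e_B(1-p_j)-C\sum p_kp_l,
\]
where the sum is over pairs of distinct species other than $j$. Each product has a factor at most $\eta$, so $F'\ge e_B(1-p_j)/2$ if $\eta$ is small. Hence $\int_{s_0}^s(1-p_j)\le16/e_B$. Now integrate $w'=-A_j+O(1-p_j)$.
\end{proof}

Fix a cycle $\Sigma$ with $m$ nodes, and list its species as an $m$-periodic sequence $(j_n)$. At the $n$th {\em switch} the lead passes from $j_{n-1}$ to $j_n$, and the $n$th reign begins. The depth vector $w^n$ at that moment has two zero entries; we call the other three {\em free}. A {\em turn} consists of $m$ consecutive reigns. Let
\[
P_nw=w-\frac{w_{j_{n+1}}}{A_{j_{n+1}j_n}}\,A_{j_n}.
\]
If the trajectory stays in $U$ and $j_{n+1}$ is the next leader, then Lemma~\ref{lem:reign}(b) shows that the duration $T$ of the $n$th reign satisfies
\begin{equation}\label{eq:step}
T\approx w^n_{j_{n+1}}/A_{j_{n+1}j_n},\qquad w^{n+1}\approx w^n-TA_{j_n}\approx P_nw^n .
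\end{equation}

\begin{lemma}\label{lem:follow}
Let $\delta>0$ be small.
\begin{enumerate}
\item[(a)] On an interior trajectory in $\B_\delta(\Sigma)$ the lead passes round $\Sigma$ in cyclic order forever, \eqref{eq:step} holds, and the free depths and durations tend to infinity.
\item[(b)] There is $R$ such that, if at the $n$th switch the free entries of both $w^n$ and $P_nw^n$ exceed $R$, then the next leader is $j_{n+1}$, \eqref{eq:step} holds, and the trajectory stays in $B_\delta(\Sigma)$ during the reign.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The trajectory lies in $U$, and ties for the lead occur only near the midpoints of the edges of $\Sigma$. By Lemma~\ref{lem:reign}(a) the lead only moves forwards. Each reign ends, since otherwise the depth of the next species would become negative. Convergence to $\Sigma$ makes the free depths, and hence the durations, tend to infinity.

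(b) Write $i,j,k$ for $j_{n-1},j_n,j_{n+1}$. On the segment from $w^n$ to $P_nw^n$, the two entries other than $i,j,k$ exceed $R$, and so does $w_i+w_k$, because this holds at both ends. By Lemma~\ref{lem:reign}(b) and continuity, while $j$ leads the trajectory remains within $O(\exp(-R/2))$ of the edges $ij$ and $jk$, and so in $U$. The reign ends by time $w^n_k/A_{kj}+O(1)$, when $w_k$ would become negative. Only $i$ or $k$ can take over, and $i$ is excluded by Lemma~\ref{lem:reign}(a).
\end{proof}

A point at a switch thus lies in $\B_\delta(\Sigma)$ if (b) can be applied indefinitely, with free depths tending to infinity. The flow is transverse to the set of ties, so $\Sigma$ is f.a.s.\ if for each $\delta$ this happens for a nonempty open set of initial free depths.

In most unstable cases, (a) alone shows that $\B_\delta(\Sigma)$ misses the interior of $\Delta$. For the others we need one more lemma. Let $M=P_{m-1}\cdots P_0$, acting on the three free entries of $w^0$.

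\begin{lemma}\label{lem:null}
Let $\mu$ be an eigenvalue of $M$, let $1<\lambda<|\mu|$, and let $\delta$ be small. The points of $\B_\delta(\Sigma)$ whose free depths during the $N$th turn are all comparable to $\lambda^N$ form a set of measure zero.
\end{lemma}

\begin{proof}
We show that such trajectories come very close to a fixed hyperplane, and then use the fact that the flow does not decrease volume in logarithmic coordinates.

Take such a trajectory. Let $t_n$ be an integer nearest to the middle of its $n$th reign, so that $t_n$ is comparable to $\lambda^{n/m}$. Write $\simeq$ for equality up to $O(t_n^{-6})$. Put $i=j_{n-1}$, $j=j_n$, $e=A_{ji}$ and $c=-A_{ij}$. By Lemma~\ref{lem:reign}(b), depths interpolate linearly between switches up to a bounded error. Hence the species other than $i,j$ are exponentially small in $t_n$ throughout $[t_{n-1},t_n]$, and so are $p_j(t_{n-1})$ and $p_i(t_n)$.

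Let $y$ be a positive multiple of $p$ solving $y_l'=y_l(Ap)_l$. Over $[t_{n-1},t_n]$ the vector $\log y$ changes by $A\int p\simeq\tau_iA_i+\tau_jA_j$, where $\tau_l=\int p_l$. Since $y_ip_j=y_jp_i$, the derivative of $\log(ey_i+cy_j)$ is $O(1-p_i-p_j)$. Thus $\log y_j(t_n)\simeq\log y_i(t_{n-1})+\log(e/c)$, and with $\mathbf 1=(1,\dots,1)$,
\[
w(t_n)\simeq w(t_{n-1})+\log(e/c)\mathbf 1-\tau_iA_i-\tau_jA_j .
\]
The $j$th entry of the left-hand side is zero, which determines $\tau_i$. As $P_nA_j=0$, we obtain
\[
P_nw(t_n)\simeq P_nP_{n-1}\big(w(t_{n-1})+\log(e/c)\mathbf 1\big).
\]
So $z^N=P_{m-1}w(t_{mN-1})$ satisfies $z^{N+1}\simeq Mz^N+d$, with $d$ independent of $N$ and of the trajectory. Let $\ell$ be a left eigenvector of $M$ for $\mu$, and put $\zeta_N=\ell(z^N)-\ell(d)/(1-\mu)$. Then $\zeta_{N+1}\simeq\mu\zeta_N$ and $\zeta_N=O(\lambda^N)$, so $\zeta_N\simeq0$ by \eqref{eq:back}.

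Now use coordinates $u_l=\log(p_k/p_l)$, $l\ne k$, on the interior of $\Delta$, where $k=j_{m-1}$. They agree with the depths when $k$ leads. Taking a real or imaginary part of $\zeta_N$, we have found a nonconstant affine function $\phi$ on $\R^4$, independent of the trajectory, such that
\[
|\phi(u(t))|\le t^{-5}\quad\text{for infinitely many positive integers }t.
\]
The vector field $u_l'=(Ap)_k-(Ap)_l$ is bounded, and its divergence is $-p\cdot Ap\ge0$. Trajectories from a bounded set therefore lie at time $t$ in a ball of radius $O(t)$. The part of this ball where $|\phi|\le t^{-5}$ has volume $O(t^{-2})$, and by Liouville's formula so has its preimage under the flow. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Stability of the elementary cycles}

The conditions involve four homogeneous polynomials:
\[
K=c_Be_B-c_Ae_A,\quad L=c_A^3e_B-c_Be_A^3,\quad
\theta=e_AK-c_A^2e_B,\quad \nu=c_Be_A^2-c_AK .
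\]
The last two are $e_A^2e_B$ times the quantities $\theta_T$ and $\nu_T$ of \cite{CFGL}. Rescaling time in \eqref{eq:rep}, we take $e_A=1$ in the proofs and write $a=c_A$, $b=c_B$, $g=e_B$. Thus $0<g<1<\min\{a,b\}$, and during a reign of $j$ the depths of $j+1,\dots,j+4$ change at the rates $-1,\ b,\ -g,\ a$.

\paragraph{The Rock-to-Paper cycle:}
Let $z^n=(z_1^n,z_2^n,z_3^n)$ be the depths of $j_n+1,j_n+2,j_n+3$ at the $n$th switch. Then \eqref{eq:step} reads
\begin{equation}\label{eq:A}
z^{n+1}\approx\big(z^n_2+bz^n_1,\ z^n_3-gz^n_1,\ az^n_1\big),
\end{equation}
and two steps give
\begin{equation}\label{eq:A2}
z_2^{n+2}\approx-Kz_1^n-gz_2^n .
\end{equation}

\begin{proposition}\label{prop:A}
The cycle $\Sigma_{\text{\rm R-to-P}}$ is c.u.\ if $K\ge0$, f.a.s.\ if $K<0$, and e.a.s.\ if $K<-e_Ae_B$.
\end{proposition}

\begin{proof}
If $K\ge0$, then \eqref{eq:A2} prevents $z_2^n$ from tending to infinity, and Lemma~\ref{lem:follow}(a) shows that the cycle is c.u.

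Let $K<0$. Suppose that a vector $v$ and its first three images under the linear map in \eqref{eq:A} have positive entries. We claim that every point with $z^0$ large and in a narrow cone about $v$ lies in $\B_\delta$. Lemma~\ref{lem:follow}(b) applies three times, and the entries of $z^0,\dots,z^3$ are as large as we wish. Suppose the entries of $z^0,\dots,z^n$ are large, with $n\ge3$. They then dominate the errors, so $z_1$ has been multiplied by at least $b$ at each step, and \eqref{eq:A2} gives $z_2^{n-1}\le|K|z_1^{n-3}\le|K|z_1^{n-1}$. By \eqref{eq:A} and \eqref{eq:A2}, the free entries of $P_nw^n$ are at least
\[
bz_1^n,\qquad(1-g)|K|z_1^{n-1}-O(1),\qquad az_1^n .
\]
So the induction continues and all entries tend to infinity, proving the claim.

Only the second entries of the three images can fail to be positive. For $v=(1,\epsilon,g+\epsilon)$ they are $\epsilon$, $|K|-g\epsilon$ and $|K|(b+\epsilon)-g\epsilon$. These are positive for small $\epsilon>0$, so the cycle is f.a.s.

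If $|K|>g$ we may take $v=(1,1,1)$, for which they are $1-g$, $|K|-g$ and $|K|(1+b)-g(1-g)$. We show that this direction accounts for most points of $B_\epsilon(\Sigma)\subset\R^5_+$. The nodes are hyperbolic, so $\Sigma$ has finite length and $\vol B_\epsilon(\Sigma)$ is comparable to $\epsilon^4$. Fix $\rho>0$ and let $\epsilon<\rho$. Discard the points with a coordinate less than $\rho\epsilon$, and those within $\epsilon$ of the arcs of length $\rho$ next to the nodes. Covering $B_\epsilon(\Sigma)$ by $O(1/\epsilon)$ balls of radius $2\epsilon$ centred along $\Sigma$ shows that we have discarded volume $O(\rho\epsilon^4)$. A remaining point has three coordinates in $[\rho\epsilon,\epsilon]$. In bounded time, forwards or backwards, it reaches a switch with
\[
z^0=\log(1/\epsilon)\,(1,1,1)+O(1),
\]
the bounds depending on $\rho$ but not on $\epsilon$. By the claim and the decrease of $|r-h(p)|$, it lies in $\B_\delta$ once $\epsilon$ is small. Letting $\epsilon\to0$ and then $\rho\to0$ shows that the cycle is e.a.s.
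\end{proof}

\begin{remark}
None of the other three cycles is e.a.s. Each contains an edge $j\to j+3$, and a fixed proportion of $B_\epsilon(\Sigma)$ begins a reign of $j$ with free depths $\log(1/\epsilon)+O(1)$. Since $e_A>e_B$, the depth of $j+1$ then reaches zero before that of $j+3$.
\end{remark}

\paragraph{The Star cycle:}
Let $z^n$ list the depths of $j_{n+1},j_{n+2},j_{n+3}$ at the $n$th switch. Then \eqref{eq:step} reads $z^{n+1}\approx Sz^n$, where
\[
Sz=\big(z_2-z_1/g,\ z_3+az_1/g,\ bz_1/g\big).
\]
The eigenvalues of $S$ are the roots of $Q(x)=gx^3+x^2-ax-b$. There is exactly one positive root $\lambda$, and $\lambda>1$ because $Q(1)<0$. Its left eigenvector $(\lambda^2,\lambda,1)$ and right eigenvector $v=(g,1+g\lambda,b/\lambda)$ are both positive.

\begin{proposition}\label{prop:B}
The cycle $\Sigma_{\text{\rm Star}}$ is c.u.\ if $K<0$ or $L<0$, and f.a.s.\ if $K>0$ and $L>0$.
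\end{proposition}

\begin{proof}
The other two eigenvalues are the roots of $\tilde Q(x)=gx^2+(1+g\lambda)x+b/\lambda$. They are negative or complex conjugate, with product $b/(g\lambda)$. The number $\tilde Q(-\lambda)=(b-\lambda^2)/\lambda$ has the sign of $Q(\sqrt b)=K\sqrt b$. The number $\lambda^3-b/g$ has the sign of $-Q(\sqrt[3]{b/g})$, which is that of $L$. Hence both roots have modulus less than $\lambda$ if $K,L>0$, and one has modulus greater than $\lambda$ if $K<0$ or $L<0$.

In the first case write $z=tv+z_*$, with $z_*$ in the complementary invariant plane. Choose a norm there in which $S$ has norm less than $\lambda$. For small $\epsilon$ and large $t_0$, the set $\{t>t_0,\ \|z_*\|<\epsilon t\}$ is mapped into itself by $z\mapsto Sz+O(1)$. In this set all entries of $z$ are comparable to $t$, which grows geometrically. So Lemma~\ref{lem:follow}(b) applies indefinitely, and the cycle is f.a.s.

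In the second case take an interior trajectory in $\B_\delta$. Applying the positive left eigenvector shows that $|z^n|$, and the component of $z^n$ along $v$, are comparable to $\lambda^n$. The spectral components for eigenvalues of modulus greater than $\lambda$ are therefore bounded, as in \eqref{eq:back}. Those for eigenvalues of smaller modulus are $o(\lambda^n)$. Thus $\lambda^{-n}z^n$ tends to a positive multiple of $v$, unless $-\lambda$ is an eigenvalue, in which case $z^{n+2}=\lambda^2z^n+O(1)$. Either way each entry of $z^n$, as it tends to infinity, is comparable to $\lambda^n$. By Lemma~\ref{lem:null} with $M=S^5$, the cycle is c.u.
\end{proof}

\paragraph{The RSP cycle:}
Let $T_1,T_2,T_3$ be the durations of consecutive reigns of species $1,2,3$, and let a superscript $+$ refer to the next turn. The depth that a species gains after one of its reigns must be lost before the next, so
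\[
T_2\approx bT_1,\qquad gT_3\approx aT_2,\qquad T_1^+\approx aT_3 .
\]
The depth of species $4$ rises during the reign of $2$ and falls during those of $3$ and $1$. The depth of $5$ rises during the reigns of $3$ and $1$ and falls during that of $2$. From one minimum to the next, they gain respectively
\begin{equation}\label{eq:RSP}
bT_2-T_3-gT_1^+\approx\theta T_2/g,\qquad bT_3+aT_1^+-gT_2^+\approx\nu T_3 .
\end{equation}

\begin{proposition}\label{prop:RSP}
The cycle $\Sigma_{\text{\rm RSP}}$ is c.u.\ if $\theta<0$ or $\nu<0$, and f.a.s.\ if $\theta>0$ and $\nu>0$.
\end{proposition}

\begin{proof}
On an interior trajectory in $\B_\delta$ the durations tend to infinity. If $\theta<0$ or $\nu<0$, then \eqref{eq:RSP} makes a depth negative, so there is no such trajectory. If $\theta,\nu>0$, start at a switch from $1$ to $2$ with $w_3$, $w_4$ and $w_5-gw_3$ large. The durations grow geometrically, and by \eqref{eq:RSP} the successive minima of $w_4$ and $w_5$ increase to infinity. So Lemma~\ref{lem:follow}(b) applies indefinitely.
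\end{proof}

\begin{remark}
In \cite[Proposition 5.8]{CFGL} the conditions $\alpha_T<0$ and $\mu_T<0$ are also listed as sufficient for instability. Each implies $\theta<0$, since $g\alpha_T=b\theta+g(a^2b-g)$ and $ag\mu_T=\theta+b(a^2b-g)$.
\end{remark}

\paragraph{The Four-node cycle:}
Let $T_5,T_3,T_1,T_2$ be the durations of consecutive reigns. Balancing the depths of species $2,5,3,1$ between their reigns gives
\begin{equation}\label{eq:four}
T_1\approx bT_5+aT_3,\quad gT_2\approx bT_3+aT_1,\quad gT_5^+\approx bT_1-T_2,\quad gT_3^+\approx aT_2-T_5^+ .
\end{equation}
By substitution,
\begin{equation}\label{eq:four2}
T_5^+\approx\alpha T_5-\frac{\nu}{g^2}\,T_3,\qquad T_3^+\approx\beta T_3-\frac{\theta}{g^3}\,T_1,
\end{equation}
where $\alpha=bK/g^2$ and $\beta=b(1+ag)/g^3>1$ satisfy $\alpha-\beta=b(\theta-g\nu)/(ag^3)$. The depth of species $4$ rises during the reigns of $2$ and $5$ and falls during those of $3$ and $1$. From one minimum to the next it gains
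\begin{equation}\label{eq:four3}
bT_2+aT_5^+-T_3^+-gT_1^+\approx\big(\nu T_5^++\theta T_3^+\big)/a .
\end{equation}

\begin{proposition}\label{prop:four}
The cycle $\Sigma_{\text{\rm 4-node}}$ is c.u.\ whenever $(\theta,\nu)\ne(0,0)$.
\end{proposition}

\begin{proof}
Suppose there is an interior trajectory in $\B_\delta$, so that all durations tend to infinity. Three cases are impossible.
\begin{itemize}
\item If $\theta,\nu\le0$, then \eqref{eq:four3} makes the depth of species $4$ negative.
\item If $\theta>0\ge\nu$, then $\alpha>\beta$. By \eqref{eq:four2}, $T_5/T_3\to\infty$ and then $T_3^+<0$.
\item If $\nu>0\ge\theta$, then $\alpha<\beta$. By \eqref{eq:four2}, $T_3/T_5\to\infty$ and then $T_5^+<0$.
\end{itemize}
So $\theta,\nu>0$. Positivity in \eqref{eq:four2} now gives $T_3=O(T_5)$ and $T_1=O(T_3)$, so by \eqref{eq:four} the four durations in a turn are comparable. They grow geometrically, since up to bounded errors
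\[
T_1^+\ge T_5^++gT_3^+=aT_2\ge a^2T_1 .
\]
After $T_1$ is eliminated, \eqref{eq:four2} acts on $(T_5,T_3)$ by a matrix $G$ with negative off-diagonal entries. Such a matrix has real eigenvalues $\lambda<\mu$ and a positive left eigenvector for $\lambda$. Applying this eigenvector shows that $\lambda>1$ and that the durations in the $N$th turn are comparable to $\lambda^N$.

The same holds for all free depths. For the two that belong to species of the cycle, this is because they are proportional, up to bounded errors, to the durations before and after the switch. For species $4$ it follows from \eqref{eq:four3}. Finally, at the switch from $5$ to $3$ we have $w_2\approx bT_5$ and $w_1\approx gT_3$. The computation above, without the errors, shows that $M$ taken at this switch is block triangular with a block similar to $G$. So $\mu$ is an eigenvalue of $M$, and Lemma~\ref{lem:null} applies.
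\end{proof}

\subsection{Stability of cycles in an asymptotically stable network}

\begin{theorem}\label{thm:main}
Let \eqref{eq:H} hold. Then the network is asymptotically stable, and:
\begin{enumerate}
\item[(a)] if $(\theta,\nu)\ne(0,0)$, at most one of the four elementary cycles is f.a.s.;
\item[(b)] if one of the cycles of odd length satisfies the condition for f.a.s.\ in Proposition~\ref{prop:A}, \ref{prop:B} or \ref{prop:RSP}, the other three elementary cycles are c.u.;
\item[(c)] if $\nu<0$ and $L<0$, all four are c.u., and this happens on a nonempty open set of parameters.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:net}. The definitions give
\[
c_A\theta+e_A\nu=-L,\qquad\text{and}\qquad K\le0\ \Longrightarrow\ \theta<0<\nu .
\]

(a) The Four-node cycle is c.u. To be f.a.s., the Rock-to-Paper cycle needs $K<0$ and the Star cycle needs $K,L\ge0$. The RSP cycle needs $\theta,\nu\ge0$, and hence $K>0$ and $L<0$. These requirements exclude one another.

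(b) None of the three conditions holds when $\theta=\nu=0$, for then $K>0$ and $L=0$. So (a) applies.

(c) From $\nu<0$ we get $K>0$, and the Rock-to-Paper, RSP and Four-node cycles are c.u. From $L<0$, so is the Star cycle. Both inequalities hold near $(e_A,e_B,c_A,c_B)=(1,\,0.8,\,2,\,8)$, where $\nu=-0.8$ and $L=-1.6$.
\end{proof}

\section{Concluding remarks}

The quantities $\theta$ and $\nu$ measure how fast the two absent species decay along the RSP cycle. Equations \eqref{eq:four2} and \eqref{eq:four3} show why the Four-node cycle fails: the signs $\theta,\nu<0$ that keep its four species in order are those that let the fifth invade.

Like \cite{CFGL}, we do not decide the borderline cases of Propositions~\ref{prop:B} and \ref{prop:RSP}, nor the case $\theta=\nu=0$. Parameters outside \eqref{eq:H}, for which \cite{CFGL} also estimates the stability indices, are not treated here.

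\end{document}
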